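\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HN}{\mathcal{H}_N}
\newcommand{\Nb}{\mathcal{N}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\begin{center}
{\bfseries\Large Sharp decay laws for finite periodic chains\\[0.7ex]
near a degenerate point of the dispersion relation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{2ex}
\centerline{\parbox{0.9\textwidth}{
{\bf Abstract.}
A guided mode of a periodic chain of $N$ emitters decays only because the chain has ends, and it decays most slowly where its group velocity vanishes. We determine the exact power of $N$ at stationary points of every order, for dissipative block Toeplitz matrices whose couplings may have infinite range. If the flattest dispersion branch at a given frequency has order $m\ge2$, the smallest decay rate near that frequency is of order $N^{-(m+1)}$ for even $m$ and $N^{-m}$ for odd $m$. If the branches do not cross and the unit cell is tuned with $N$, the optimal order is $N^{-(2m-1)}$. It is attained when $m$ Bloch wavenumbers are spaced by $2\pi/N$.\\
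\hspace*{1.2em} For transversely polarized atoms in free space, with the full dipole interaction, the smallest of all decay rates is of order $N^{-3}$ at every spacing below half a wavelength except one, where it is of order $N^{-5}$. Its minimum over nearby spacings is of order $N^{-7}$. This determines an exponent that had been fitted numerically as $6.88$.
}}

\vspace{3ex}
\hrule

\section{Introduction}

An infinite chain of identical atoms, spaced by less than half a wavelength, carries excitations that do not radiate. When the chain is cut to $N$ atoms, these guided waves become long-lived, or subradiant, states. The same happens in chains of dielectric resonators, where the reciprocal of the decay rate is measured as a quality factor. A basic design question is how small the decay rate can be made with $N$ cells.

The familiar answer is $N^{-3}$, which belongs to an ordinary quadratic band edge. Two stronger effects have been found. Zhang and M{\o}lmer \cite{ZM20} predicted the rate $N^{-(m+1)}$ at an extremum of order $m$, and hence $N^{-5}$ for atoms in free space at one exceptional spacing. Kornovan, Corzo, Laurat and Sheremet \cite{KCLS} optimized the spacing numerically for each $N$ and obtained the fit $N^{-6.88}$. Their optimal spacings converge to that same exceptional value \cite{KSKP}, so the order of the limiting band edge alone does not account for what they observed. This leaves the problem of finding the true exponent and of deciding whether some other mode, or some other nearby spacing, does better still.

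We solve this problem, together with its analogue at stationary points of any order. The exponents are collected in Table~\ref{table} and stated in Theorems~\ref{thm:fixed}, \ref{thm:tuned} and~\ref{thm:dipole}. Each law is two-sided: a lower bound holds for every eigenvalue in question, and some eigenvalue attains it up to a constant factor.

Our setting is the standard one in which the coupling coefficients do not depend on frequency, so that the complex frequencies are eigenvalues of a matrix. This is the model used in \cite{AG,KCLS,ZM20}. We do not treat retardation or continuous media, and we determine the exponents but not the constant prefactors.

\subsection{Overview of earlier work}

The cubic law was found for chains of dielectric particles in \cite{Blaustein} and for atomic chains in \cite{AG}; analytical treatments include \cite{ZM19,WHL}. Becker and Menegaki \cite{BM} proved it for the nearest-neighbor harmonic chain with friction at its ends.

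Higher powers arose in the study of slow light. The resonances at a quartic band edge of an anisotropic stack were discovered by Figotin and Vitebskiy \cite{FV}. Quality factors growing as $N^5$ and $N^7$ were then computed for resonator waveguides with band edges of orders four and six \cite{NOC,NC}. The derivation of the general even-order law in \cite{ZM20} uses a Hermitian finite-range model with the same band edge, and accounts for the radiative interaction by perturbation theory.

The gain from tuning was attributed in \cite{KSKP} to interference between two standing waves, and was reproduced there with a three-mode approximation. The effect is related to the split band-edge resonances of \cite{Noh}. Exponents close to $7$ have since been computed for chains with several resonances per cell \cite{Mie}. The exponents $3$, $5$ and $7$ have also been reported for boundary-driven spin chains \cite[Sec.~IV]{Znidaric}. To our knowledge, neither the exponent $5$ nor the exponent $7$ has been proved for the dipole chain, and the optimal tuned law for general order has not been established.

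\subsection{Overview of the analysis}

There are three difficulties. The radiative part of the matrix is not small. The $1/r$ interaction makes its symbol unbounded and discontinuous. And the matrix is not normal, so an approximate eigenvector need not signal a nearby eigenvalue.

We apply to a state $u$ a finite difference filter $d$ that annihilates the guided Bloch waves of the frequency considered. The filtered state $du$ measures the mismatch at the ends of the chain, and we show that the radiated power controls it. What remains is a scalar question: how large can a standing wave be, relative to its data at the two ends? For a fixed cell, a virial identity restricts the order to which the wave can vanish at both ends. Tuning removes this restriction and permits the envelope $\sin^{m-1}(\pi x/N)$. A trace argument converts such waves into true eigenvalues.

\medskip
{\bfseries Section~\ref{sec:chains}: Open chains and their guided modes.}
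We give the hypotheses, the estimates at the ends of the chain (Propositions~\ref{prop:ends} and~\ref{prop:scalar}), and the facts needed about dipoles (Propositions~\ref{prop:dispersion} and~\ref{prop:light}).

\smallskip
{\bfseries Section~\ref{sec:main}: Decay rates of a long chain.}
The decay laws are stated and deduced from these propositions.

\smallskip
{\bfseries Section~\ref{sec:proofs}: Estimates at the ends and at the light line.}
The four propositions are proved.

\section{Open chains and their guided modes}\label{sec:chains}

\subsection{The finite chain}

Let $\TT=\RR/2\pi\ZZ$ and $\zeta=e^{ik}$. A sequence $(u_j)$ in $\CC^n$ is identified with $u(k)=\sum u_j\zeta^j$, and
\[
\langle u,w\rangle=\sum u_j^*w_j=\frac1{2\pi}\int_\TT u^*w\,dk .
\]
Let $\HN$ be the space of sequences supported in $\{0,\dots,N-1\}$, and let $\Pi_N$ be the orthogonal projection onto it. For a matrix $X$, put $\Re X=(X+X^*)/2$ and $\Im X=(X-X^*)/2i$.

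A chain is described by an $n\times n$ matrix symbol $a\in L^2(\TT)$ and the operator
\begin{equation}
A_Nu=\Pi_N(au)+B_Nu,\qquad u\in\HN .
\end{equation}
The end term $B_N=B^-\oplus0\oplus B^+$ acts on the first $r$ and last $r$ cells by matrices independent of $N$; it may be zero. We assume $\Im a\le0$ and $\Im B^\pm\le0$, so that the loss
\[
D(u)=-\Im\langle u,A_Nu\rangle
\]
is nonnegative. A unit eigenvector with eigenvalue $z$ has $D(u)=-\Im z$, and its decay rate is $-2\Im z$.

The cell may depend on a real parameter vector $s$ near $s_0$. In that case $a=a_s$ is assumed bounded in $L^2$ and $B^\pm(s)$ bounded, and we write $A_N(s)$.

\subsection{Guided modes and their order}

Fix a real frequency $E_0$. We make three assumptions at $(s_0,E_0)$.

\begin{itemize}
\item[(H1)] {\em Lossless guided modes.} There is a finite set $Z\subset\TT$ with the following property. In a complex neighborhood of each $\kappa\in Z$, the symbol $a_s(k)$ is continuous in $(s,k)$, holomorphic in $k$ and Hermitian for real $k$, and $\det(a_{s_0}(k)-E_0)$ has an isolated zero at $\kappa$.
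\item[(H2)] {\em No other modes.} For each $k'\in\TT\setminus Z$ there is a matrix $\Theta$ such that $\Re\big(\Theta(a_s(k)-z)\big)\ge I$ for almost all $k$ near $k'$ and all $(s,z)$ near $(s_0,E_0)$.
\item[(H3)] {\em The chain is open.} For some $c>0$ independent of $s$, either (a) $-\Im a_s\ge cI$ on a fixed interval $K\subset\TT$, or (b) $a_s$ is a trigonometric polynomial of degree at most $r$ and $-\Im B^\pm\ge cI$.
\end{itemize}

Condition (H2) is a form of the local sectoriality used in Toeplitz theory \cite{BS}. It is automatic wherever $a_s(k)$ is jointly continuous and $a_{s_0}-E_0$ is invertible, and it also admits jumps and logarithms. In (H3a), $K$ lies in the light cone. In (H3b), the energy is absorbed at the ends.

By Rellich's theorem \cite[Ch.~II, \S6]{Kato}, the Hermitian analytic matrix $a_{s_0}(k)$ has analytic eigenvalues $\omega(k)$ and analytic orthonormal eigenvectors $\varphi(k)$ near $\kappa\in Z$. We call such an eigenvalue a {\em branch} at $E_0$ if $\omega(\kappa)=E_0$. Its {\em order} is the order of the zero of $\omega-E_0$ at $\kappa$. For an order $m$, put
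\begin{equation}
\gamma(m)=2\lfloor m/2\rfloor+1 .
\end{equation}

We work in one of two situations. In the {\em fixed} case, $s=s_0$ and branches may cross arbitrarily. In the {\em tuned} case, $s$ varies and we assume that $E_0$ is a simple eigenvalue of $a_{s_0}(\kappa)$ for each $\kappa\in Z$. This is automatic when $n=1$. The branches and their eigenvectors then persist, continuously in $s$ and holomorphically in $k$.

\subsection{Reduction to the ends of the chain}

Let $\Nb(t)$ be the union of the complex discs $|k-\kappa|<t$, $\kappa\in Z$. Choose $\varrho>0$ so small that the closed discs of radius $4\varrho$ are disjoint modulo $2\pi$, and that on each of them $\zeta$ is a coordinate, the functions $a,\omega,\varphi$ are holomorphic, and $\det(a_{s_0}-E_0)$ vanishes only at the center.

Let $W$ be a small neighborhood of $(s_0,E_0)$, with complex second coordinate $z$. It will be shrunk finitely many times. The constants implied by $\lesssim$ and $\asymp$, and the word ``bounded'', are uniform over $(s,z)\in W$ and all large $N$.

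By Rouch\'e's theorem, $\det(a-z)$ has a fixed number of zeros $k_1,\dots,k_M$ in $\Nb(4\varrho)$, all lying in $\Nb(\varrho/2)$. Define the filter
\begin{equation}
d(k)=\prod_{l=1}^M\big(\zeta-e^{ik_l}\big).
\end{equation}
Then $d\,(a-z)^{-1}$ is holomorphic and bounded on $\Nb(4\varrho)$, and $|d|\asymp1$ on $\TT\setminus\Nb(\varrho)$. For $u\in\HN$ put $v=du$ and
\[
|v|_\partial=\sum_{j=0}^{N+M-1}\frac{|v_j|}{\big(1+\min(j,N+M-1-j)\big)^2}.
\]
The polynomial $d$ is monic in $\zeta$, its coefficients are bounded, and its constant term is bounded away from zero. Solving $v=du$ recursively from either end therefore gives, for each fixed $J$,
\begin{equation}\label{endvalues}
\sum_{j<J}\big(|u_j|+|u_{N-1-j}|\big)\lesssim|v|_\partial\lesssim\|v\|.
\end{equation}

Call a family of functions on $\TT$ {\em admissible} if it is bounded in $L^2$ and its members extend holomorphically, with a common bound, to $\Nb(4\varrho)$. The symbols $a_s$ form such a family.

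\begin{proposition}[end sources]\label{prop:ends}
Let $(s,z)\in W$, $u\in\HN$, $f=(A_N-z)u$ and $v=du$.
\begin{enumerate}
\item[a.] There are holomorphic functions $h_\pm$ on $\Nb(2\varrho)$, with $|h_\pm|\lesssim\|v\|$, such that
\[
(a-z)u=f+h_-+e^{iNk}h_+\qquad\text{on }\Nb(2\varrho).
\]
\item[b.] $\|v\|\lesssim\|f\|+|v|_\partial$.
\item[c.] $\|v\|\lesssim\|f\|+D(u)^{1/2}$.
\item[d.] If $w_\pm$ are admissible vector functions, then $|\langle w_-+\zeta^Nw_+,u\rangle|\lesssim\|v\|$.
\end{enumerate}
\end{proposition}

The next proposition bounds the amplitude on one branch in terms of the end sources.

\begin{proposition}[amplification on one branch]\label{prop:scalar}
Let $\omega$ be a branch of order $m$ at $\kappa$. Suppose that $y$ and $h_\pm$ are scalar holomorphic functions on $|k-\kappa|<2\varrho$ with
\begin{equation}\label{scalar}
(\omega-z)y=h_-+e^{iNk}h_+,\qquad|h_\pm|\le1 .
\end{equation}
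\begin{enumerate}
\item[a.] In both the fixed and the tuned case, $\int_{\kappa-\varrho}^{\kappa+\varrho}|y|^2dk\lesssim N^{2m-1}$.
\item[b.] In the fixed case, there is $\varepsilon>0$ such that $\int_{\kappa-\varrho}^{\kappa+\varrho}|y|^2dk\lesssim N^{\gamma(m)}$ whenever $|z-E_0|\le\varepsilon$ and $|\Im z|\le\varepsilon N^{-m}$.
\end{enumerate}
\end{proposition}

\subsection{The dipole chain in free space}

Consider two-level atoms with parallel dipoles perpendicular to the chain. Let $\alpha\in(0,\pi)$ be the spacing multiplied by the resonant wavenumber. In units of the decay rate of one atom, the single-excitation Hamiltonian is the $N\times N$ matrix $H_N(\alpha)=(t_{|j-l|})$, where \cite{AG,KCLS}
\begin{equation}\label{dipole}
t_0=-\frac i2,\qquad
t_j=-\frac34\,e^{i\alpha j}\Big(\frac1{\alpha j}+\frac i{(\alpha j)^2}-\frac1{(\alpha j)^3}\Big),\quad j\ge1 .
\end{equation}
Thus $H_N(\alpha)=A_N$ with $n=1$, $B_N=0$ and $a=\sum_{j\in\ZZ}t_{|j|}\zeta^j$. Put
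\begin{equation}
\psi(\alpha)=\log\Big(2\cos\frac\alpha2\Big)+\frac\alpha2\tan\frac\alpha2-\frac{\alpha^2}4\sec^2\frac\alpha2 .
\end{equation}
It is known that the band edge becomes quartic at the zero of this function \cite{KSKP,ZM20}. We need in addition that no other degenerate point exists.

\begin{proposition}[dispersion of the dipole chain]\label{prop:dispersion}
The function $\psi$ has exactly one zero $\alpha_*$ in $(0,\pi)$, and $\psi'(\alpha_*)<0$. With $s=\alpha$, conditions {\rm(H1)--(H3)} hold at every point of $(0,\pi)\times\RR$. For $|x|<\pi-\alpha$,
\begin{equation}\label{taylor}
a(\pi+x)=\sum_{j\ge0}c_{2j}(\alpha)\,x^{2j},\qquad
c_2=\frac{3\psi(\alpha)}{4\alpha^3},\qquad c_{2j}<0\quad(j\ge2),
\end{equation}
and this function is real and jointly analytic in $(\alpha,x)$. Every branch has order at most two, except the branch at $\kappa=\pi$ for $\alpha=\alpha_*$, which has order four.
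\end{proposition}

Since $\Re a\to-\infty$ at the light lines $k=\pm\alpha$, large negative frequencies need a separate estimate.

\begin{proposition}[modes near the light line]\label{prop:light}
For each compact $I\subset(0,\pi)$ there are $E_1,c>0$ such that, for $\alpha\in I$, every eigenvalue $z$ of $H_N(\alpha)$ with $\Re z\le-E_1$ satisfies $-\Im z\ge c/N$.
\end{proposition}

\section{Decay rates of a long chain}\label{sec:main}

In Theorems~\ref{thm:fixed} and~\ref{thm:tuned} we assume (H1)--(H3) with $Z\ne\emptyset$, and $m$ denotes the largest order of a branch at $(s_0,E_0)$. If $Z$ is empty, then $d=1$, and Proposition~\ref{prop:ends}c shows that eigenvalues near $E_0$ satisfy $-\Im z\gtrsim1$.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|}
\hline
stationary point & fixed cell & tuned cell & tuning parameters\\\hline\hline
regular band edge, $m=2$ & $N^{-3}$ & $N^{-3}$ & $0$\\\hline
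inflection point, $m=3$ & $N^{-3}$ & $N^{-5}$ & $1$\\\hline
degenerate band edge, $m=4$ & $N^{-5}$ & $N^{-7}$ & $2$\ \ $(1)$\\\hline
odd $m\ge3$ & $N^{-m}$ & $N^{-(2m-1)}$ & $m-2$\\\hline
even $m$ & $N^{-(m+1)}$ & $N^{-(2m-1)}$ & $m-2$\ \ $(m/2-1)$\\\hline
\end{tabular}
\caption{\small Order of the smallest decay rate near $E_0$. The last column gives the number of independent parameters that suffices in Theorem~\ref{thm:tuned}c. The numbers in parentheses apply to a branch that is even about $\kappa$.}
\label{table}
\end{table}

\subsection{A fixed unit cell}

\begin{theorem}[decay law for a fixed cell]\label{thm:fixed}
There are $\delta,c,C>0$ such that the following hold for all large $N$.
\begin{enumerate}
\item[a.] Every eigenvalue $z$ of $A_N(s_0)$ with $|z-E_0|\le\delta$ satisfies $-\Im z\ge cN^{-\gamma(m)}$.
\item[b.] If $m\ge2$, some eigenvalue satisfies $|z-E_0|\le CN^{-m}$ and $-\Im z\le CN^{-\gamma(m)}$.
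\end{enumerate}
\end{theorem}

For chains of finite range this determines the spectral gap.

\begin{corollary}\label{cor}
Let $a$ be a Hermitian trigonometric polynomial of degree at most $r$ with $\det(a-E)\not\equiv0$ for every real $E$, and let $-\Im B^\pm$ be positive definite. Let $m$ be the largest order of a branch at any frequency. Then the smallest decay rate of $A_N$ is $\asymp N^{-\gamma(m)}$.
\end{corollary}

\subsection{A unit cell tuned to the length}

\begin{theorem}[optimal decay law under tuning]\label{thm:tuned}
Suppose that $E_0$ is a simple eigenvalue of $a_{s_0}(\kappa)$ for each $\kappa\in Z$. Let $\omega(k;s)$ be a branch of order $m$, located at $\kappa$.
\begin{enumerate}
\item[a.] There are $\delta,c>0$ such that, for large $N$ and $|s-s_0|\le\delta$, every eigenvalue $z$ of $A_N(s)$ with $|z-E_0|\le\delta$ satisfies $-\Im z\ge cN^{-(2m-1)}$.
\item[b.] Let $m\ge2$ and $(s_N,E_N)\to(s_0,E_0)$, with $E_N$ real. Suppose that the $m$ roots of $\omega(k;s_N)=E_N$ near $\kappa$ are real and equally spaced, with spacing $2\pi/N$. Then $A_N(s_N)$ has an eigenvalue $z=E_N+O(N^{-(2m-1)})$.
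\item[c.] Let $m\ge2$ and let $\omega$ be jointly real-analytic in $(k,s)$. Sequences as in {\rm(b)} exist, with $s_N=s_0+O(N^{-2})$, if the map
\[
s\mapsto\big(\partial_k^j\omega(\kappa;s)\big)_{1\le j\le m-2}
\]
has surjective derivative at $s_0$. If $\omega(\cdot\,;s)$ is even about $\kappa$ for all $s$, surjectivity is needed only for the components with even $j$.
\end{enumerate}
\end{theorem}

\subsection{Atoms in free space}

Let $\Gamma_N(\alpha)$ be the minimum of $-2\Im z$ over all eigenvalues $z$ of $H_N(\alpha)$.

\begin{theorem}[the exponents $3$, $5$ and $7$]\label{thm:dipole}
As $N\to\infty$, the following hold.
\begin{enumerate}
\item[a.] $\Gamma_N(\alpha)\asymp N^{-3}$ for each fixed $\alpha\in(0,\pi)$ other than $\alpha_*$.
\item[b.] $\Gamma_N(\alpha_*)\asymp N^{-5}$.
\item[c.] For every compact interval $I\subset(0,\pi)$ with $\alpha_*$ in its interior,
\[
\min_{\alpha\in I}\Gamma_N(\alpha)\asymp N^{-7}.
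\]
This order is attained along a sequence $\alpha_N=\alpha_*-c_*N^{-2}+O(N^{-4})$, where, with $\beta=\alpha_*/2$,
\begin{equation}\label{cstar}
c_*=\frac{5\pi^2}{12}\cdot\frac{1-2\beta\tan\beta+2\beta^2(1+3\tan^2\beta)}{\beta(1+2\beta\tan\beta)} .
\end{equation}
\end{enumerate}
\end{theorem}

Numerically, $\alpha_N$ corresponds to a spacing of about $0.2414-1.35N^{-2}$ wavelengths. For $N=19,22,29$ this gives $0.238$, $0.239$, $0.240$, which are the three pairs found by computation in \cite[Fig.~2]{KSKP}. No numerical value enters the proofs.

\subsection{Proofs of the theorems}

The lower bounds follow directly from Propositions~\ref{prop:ends} and~\ref{prop:scalar}. The existence statements need two lemmas, in which $m\ge2$ is again the largest order of a branch. The first is a quantitative form of the trace argument behind Lidskii's completeness theorem for dissipative operators \cite[Ch.~V]{GK}. It uses Weyl's inequality \cite[Ch.~II, \S3]{GK}: the eigenvalues $\lambda_j$ and singular values $\sigma_j$ of a matrix satisfy $\sum|\lambda_j|^\theta\le\sum\sigma_j^\theta$ for every $\theta>0$.

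\begin{lemma}\label{lem:trace}
Let $z=E+i\eta$ with $(s,z)\in W$ and $0<\eta\lesssim N^{-m}$. If $\|(A_N-z)^{-1}\|\ge1/(2\eta)$, then $A_N$ has an eigenvalue within $O(\eta)$ of $E$.
\end{lemma}

\begin{proof}
Put $X=\eta(A_N-z)^{-1}$. If $u=Xx$, then
\[
\Im\langle x,Xx\rangle=\eta^{-1}D(u)+\|u\|^2\ge\|Xx\|^2 .
\]
Hence $\|X\|\le1$, and the eigenvalues of $X$ satisfy
\begin{equation}\label{trace}
\sum|\lambda_j|\ge\operatorname{tr}\Im X\ge\|X\|^2\ge\tfrac14 .
\end{equation}

We next bound the singular values. Restrict $u$ to the subspace on which the first $J$ and last $J$ coefficients of $v=du$ vanish. Its codimension is at most $2nJ$, and on it $|v|_\partial\lesssim J^{-3/2}\|v\|$. For a large fixed $J$, Proposition~\ref{prop:ends}b gives $\|v\|\lesssim\|f\|$, where $f=(A_N-z)u$.

Let $\Delta(k)$ be the distance in $\TT$ from $k$ to $\{\Re k_1,\dots,\Re k_M\}$. For each branch, $\omega-z$ is the product of at most $m$ factors $k-k_l$ and a function bounded away from zero. The other eigenvalues of $a(k)$ stay away from $z$. Thus $|(a-z)u|\gtrsim\Delta^m|u|$ on $\TT\cap\Nb(\varrho)$. Elsewhere on $\TT$ we have $|u|\lesssim|v|$. By Proposition~\ref{prop:ends}a,
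\[
\|\Delta^mu\|\lesssim\|f\|+\|v\|\lesssim\|f\|.
\]

For $t>0$, the nonnegative operator $\Pi_N1_{\{\Delta<t\}}\Pi_N$ has trace $O(Nt)$. It is therefore at most $\frac12$ on a subspace of codimension $O(Nt)$, and there $\|u\|^2\le2t^{-2m}\|\Delta^mu\|^2$. So $\|u\|\lesssim t^{-m}\|f\|$ on a subspace of codimension at most $2nJ+O(Nt)$. Take $t$ to be a small fixed multiple of $j/N$. For $j>4nJ$, the min-max principle gives
\[
\sigma_j(X)\lesssim\eta(N/j)^m\lesssim j^{-m}.
\]
The bound $\sigma_j(X)\lesssim j^{-m}$ also holds for smaller $j$, since $\|X\|\le1$.

As $m\ge2$, Weyl's inequality yields $\sum|\lambda_j|^{3/4}\lesssim1$. Together with (\ref{trace}), this gives $\max|\lambda_j|\gtrsim1$. The numbers $z+\eta/\lambda_j$ are the eigenvalues of $A_N$.
\end{proof}

\begin{lemma}\label{lem:wave}
Let $(s,E)\to(s_0,E_0)$ as $N\to\infty$, with $E$ real. For a branch $\omega$ of order $m$ at $\kappa$, let $P$ be the monic polynomial whose roots are the $m$ small zeros of $k\mapsto\omega(\kappa+k)-E$. Suppose that $P(i\partial_x)U=0$ on $[0,N]$ and
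\[
|U^{(j)}(0)|+|U^{(j)}(N)|\lesssim1\quad(0\le j<m),\qquad
\Lambda:=\int_0^N|U|^2dx\gtrsim N^m .
\]
Then $A_N(s)$ has an eigenvalue within $O(1/\Lambda)$ of $E$.
\end{lemma}

\begin{proof}
Let $Y(k)=\int_0^NU(x)e^{ikx}dx$. Integration by parts gives $PY=Q_-+e^{iNk}Q_+$, where $Q_\pm$ are polynomials of degree less than $m$ with bounded coefficients. Thus $|Y(k)|\lesssim1/|k|$ for real $k$ with $|k|\ge\varrho$, and Plancherel's theorem gives $\int_{-\varrho}^{\varrho}|Y|^2dk=2\pi\Lambda-O(1)$.

Let $\varphi$ be the eigenvector of the branch. Regard $\varphi(\kappa+k)Q_\pm(k)/P(k)$, for $|k|<4\varrho$, as a function of $\zeta=e^{i(\kappa+k)}$, and let $R_\pm(\zeta)$ be the sum of its principal parts. These rational functions vanish at infinity. By Cauchy's formula on fixed contours, $\varphi Q_\pm/P-R_\pm$ is bounded for $|k|<4\varrho$, and $R_\pm$ is bounded outside the image of the disc $|k|<\varrho$. Set
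\[
u^0=R_-+e^{-iN\kappa}\zeta^NR_+ .
\]
Near $\kappa$, this differs from the holomorphic function $\varphi Y$ by a holomorphic function that is bounded for real $k$. So $u^0$ has no finite poles. It is $O(|\zeta|^{N-1})$ at infinity, and therefore
\[
u^0\in\HN,\qquad\|u^0\|^2\gtrsim\Lambda .
\]

The first $r$ coefficients of $u^0$ are Taylor coefficients of $R_-$ at zero. The last $r$ are, up to a phase, Laurent coefficients of $R_+$ at infinity. All of them are bounded. The functions $w_-=(a-E)R_-$ and $w_+=e^{-iN\kappa}(a-E)R_+$ are admissible, because the identity $(a-E)\varphi=(\omega-E)\varphi$ cancels their poles. Hence the residual
\[
f^0=(A_N-E)u^0=\Pi_N(w_-+\zeta^Nw_+)+B_Nu^0
\]
satisfies $\|f^0\|\lesssim1$.

For small $\eta>0$ let $z=E+i\eta$ and $u=(A_N-z)^{-1}f^0$. Let $v=du$, with $d$ formed at $(s,z)$. By Proposition~\ref{prop:ends}d and (\ref{endvalues}),
\[
D(u)+\eta\|u\|^2=-\Im\langle u,f^0\rangle\lesssim\|v\|.
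\]
Proposition~\ref{prop:ends}c now gives $\|v\|\lesssim1+\|v\|^{1/2}$, so $\|v\|\lesssim1$. Thus $\eta\|u\|^2\le C_1$, with $C_1$ independent of $\eta$ and $N$.

Choose $\eta=4C_1/\|u^0\|^2\lesssim1/\Lambda$. Then $\|u\|\le\|u^0\|/2$, while $(A_N-z)(u^0-u)=-i\eta u^0$. So $\|(A_N-z)^{-1}\|\ge1/(2\eta)$, and Lemma~\ref{lem:trace} applies.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:fixed}a and~\ref{thm:tuned}a]
Let $A_Nu=zu$, with $\|u\|=1$ and $\eta=-\Im z=D(u)$. By Proposition~\ref{prop:ends}c, $\|v\|^2\lesssim\eta$. So the integral of $|u|^2$ over $\TT\setminus\Nb(\varrho)$ is $O(\eta)$.

On $\Nb(2\varrho)$ we have $(a-z)u=h_-+e^{iNk}h_+$ with $|h_\pm|\lesssim\eta^{1/2}$. For real $k\in\Nb(\varrho)$, the component of $u(k)$ orthogonal to the eigenvectors of the branches is $O(\eta^{1/2})$, because the remaining eigenvalues stay away from $z$. For each branch, the holomorphic function $y(k)=\varphi(\bar k)^*u(k)$ satisfies the equation in (\ref{scalar}) with sources of size $O(\eta^{1/2})$.

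Proposition~\ref{prop:scalar}a gives $1\lesssim\eta N^{2m-1}$, which is Theorem~\ref{thm:tuned}a. In the fixed case, either $\eta>\varepsilon N^{-m}\ge\varepsilon N^{-\gamma(m)}$, or Proposition~\ref{prop:scalar}b applies to every branch and gives $1\lesssim\eta N^{\gamma(m)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}b]
Take a branch with $\omega(\kappa+k)=E_0+bk^m+\cdots$, $b\ne0$, and let $p=\lfloor m/2\rfloor$. We seek $U(x)=N^pV(x/N)$, where $V$ is bounded in $C^m[0,1]$, has $L^2$ norm $\asymp1$, and satisfies
\begin{equation}\label{clamped}
V^{(j)}(0)=V^{(j)}(1)=0,\qquad0\le j<p.
\end{equation}
Such a $U$ has bounded end data and $\Lambda\asymp N^{2p+1}=N^{\gamma(m)}$. By Lemma~\ref{lem:wave}, it suffices to arrange $P(i\partial_x)U=0$ for some real $E=E_0+O(N^{-m})$.

If $m=2p+1$, take $E=E_0$ and $V(t)=t^p(1-t)^p$. Then $P(k)=k^m$, and $U$ is a polynomial of degree $m-1$.

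If $m=2p$, we use the clamped eigenvalue problem, which is familiar from Parter's work on Hermitian Toeplitz forms \cite{Parter}. Let $\mu_0>0$ be the lowest eigenvalue of $(i\partial_t)^m$ under (\ref{clamped}). Put $E=E_0+b\mu N^{-m}$ with $0\le\mu\le2\mu_0$. The monic real polynomial $P_{N,\mu}(t)=N^mP(t/N)$ is continuous in $\mu$, and its coefficients converge to those of $t^m-\mu$ uniformly in $\mu$.

The lowest eigenvalue of the self-adjoint operator $P_{N,\mu}(i\partial_t)$ under (\ref{clamped}) depends continuously on these coefficients. For large $N$ it is positive at $\mu=0$ and negative at $\mu=2\mu_0$, so it vanishes for some $\mu$. Let $V$ be a corresponding normalized eigenfunction. It solves a monic equation with bounded constant coefficients, so it is bounded in $C^m[0,1]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Conditions (H1)--(H3) hold at every real frequency. The orders are at most $2nr$, and a branch that attains the top of the band spectrum has order at least two. The spectra of the $A_N$ are uniformly bounded. Cover a large real interval by finitely many of the discs in Theorem~\ref{thm:fixed}a, or of those available when $Z=\emptyset$. This gives the lower bound. Theorem~\ref{thm:fixed}b gives the upper bound.
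\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tuned}b,c]
Put $\theta_l=(2l-m+1)\pi$ for $0\le l<m$. In (b), the roots of $P$ are $k_*+\theta_l/N$ for some real $k_*$. Hence
\begin{equation}\label{envelope}
U(x)=N^{m-1}e^{-ik_*x}\sin^{m-1}(\pi x/N)
\end{equation}
solves $P(i\partial_x)U=0$. At both ends, its derivatives of order less than $m-1$ vanish and its derivative of order $m-1$ is bounded. Also $\Lambda\asymp N^{2m-1}$, so Lemma~\ref{lem:wave} proves (b). For $m=3$, this is the type of overdetermined solution that produces Rosier's critical lengths for the Korteweg--de Vries equation \cite{Rosier}. For $m=4$, it superposes the first and third standing waves, as observed in \cite{KSKP}.

For (c), let $\sum_{j<m}g_j(s,k_*,h)x^j$ interpolate $x\mapsto\omega(\kappa+k_*+x;s)$ at the nodes $h\theta_l$. By Hermite's contour formula, $g_j$ is real-analytic, even in $h$, and equal to $\partial_k^j\omega(\kappa+k_*;s)/j!$ at $h=0$. We must solve $g_1=\dots=g_{m-1}=0$ at $h=1/N$, and then take $E_N=g_0$.

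These equations hold at $(s_0,0,0)$. At that point $\partial_{k_*}g_j=0$ for $1\le j\le m-2$, and $\partial_{k_*}g_{m-1}\ne0$. The derivative with respect to $(s,k_*)$ is therefore surjective, and the implicit function theorem gives a solution with $s-s_0=O(h^2)$ and $k_*=O(h^2)$. For an even branch, take $k_*=0$. The odd coefficients then vanish identically, and we solve for the even ones.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dipole}]
The function $\Re a$ is bounded above, locally uniformly in $\alpha$, by (\ref{symbol}) below. So the real parts of the eigenvalues are bounded above. By Proposition~\ref{prop:light}, it remains to prove the lower bounds for $\Re z$ in a compact interval.

For (a) and (b), cover this interval as in the proof of Corollary~\ref{cor}. By Proposition~\ref{prop:dispersion}, the largest order is $2$ if $\alpha\ne\alpha_*$ and $4$ if $\alpha=\alpha_*$. It is attained at $\kappa=\pi$, so Theorem~\ref{thm:fixed} gives both bounds. For the lower bound in (c), cover the product of $I$ and the same interval, using Theorem~\ref{thm:tuned}a with $m\le4$.

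For the upper bound in (c), note that $a$ is even about $\pi$. The four roots are therefore equally spaced by $2\pi/N$ when $a(\pi+\pi/N)=a(\pi+3\pi/N)$. By (\ref{taylor}), this equation reads
\[
c_2(\alpha)+10\pi^2c_4(\alpha)N^{-2}+O(N^{-4})=0 .
\]
Since $c_2'(\alpha_*)\ne0$, it has a solution $\alpha_N=\alpha_*-c_*N^{-2}+O(N^{-4})$ with $c_*=10\pi^2c_4(\alpha_*)/c_2'(\alpha_*)$. Formulas (\ref{psiprime}) below turn this into (\ref{cstar}). Theorem~\ref{thm:tuned}b gives $\Gamma_N(\alpha_N)\lesssim N^{-7}$.
\end{proof}

\section{Estimates at the ends and at the light line}\label{sec:proofs}

We now prove the propositions of sec.~\ref{sec:chains}. None of the results of sec.~\ref{sec:main} is used.

\begin{proof}[Proof of Proposition~\ref{prop:ends}]
An admissible function $w$ can be divided by $d$:
\begin{equation}\label{division}
w=w_0+w_1d,
\end{equation}
where $w_0$ is a polynomial in $\zeta$ of degree less than $M$ with bounded coefficients, and $w_1$ is admissible. Indeed, let $w_0$ interpolate $w$ at the zeros of $d$. Hermite's formula on fixed contours bounds its coefficients. The quotient $w_1$ is bounded on $\Nb(4\varrho)$ by the maximum principle, and $|d|\asymp1$ on the rest of $\TT$.

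{\itshape Part d.} Apply (\ref{division}) to the admissible row functions $w_\pm(\bar k)^*$. We must bound the Fourier coefficients of index $0$ and $N$ of expressions $w_0u+w_1v$. Those of $w_0u$ involve only end values of $u$, so they are $O(\|v\|)$ by (\ref{endvalues}). Those of $w_1v$ are at most $\|w_1\|\,\|v\|$.

{\itshape Part a.} Write $a=a_0+a_1d$ as in (\ref{division}). Then
\begin{equation}\label{outside}
(a-z)u=f-B_Nu+g,\qquad g=(1-\Pi_N)(a_0u+a_1v).
\end{equation}
As in part d, every Fourier coefficient of $g$ is $O(\|v\|)$.

The part of $g$ with negative indices comes from $a_1v$ alone. Writing functions in the variable $\zeta$, it is the boundary value from $|\zeta|>1$ of
\[
\frac1{2\pi i}\oint_{|\xi|=1}\frac{a_1(\xi)v(\xi)}{\zeta-\xi}\,d\xi
=\frac1{2\pi i}\oint_{|\xi|=1}\frac{a_1(\xi)-a_1(\zeta)}{\zeta-\xi}\,v(\xi)\,d\xi .
\]
The equality holds for $k\in\Nb(2\varrho)$ with $|\zeta|>1$, because $v$ is a polynomial. The kernel on the right is holomorphic in $k$ throughout $\Nb(2\varrho)$ and is bounded in $L^2(|d\xi|)$. This part of $g$ therefore extends holomorphically to $\Nb(2\varrho)$, with bound $O(\|v\|)$.

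The function $\zeta^{-N-M}v$ contains only negative powers of $\zeta$. The same argument, started from $|\zeta|<1$, shows that the part of $g$ with indices at least $N+M$ is $\zeta^N$ times a holomorphic function of size $O(\|v\|)$. What remains of $g-B_Nu$ has a bounded number of coefficients, each $O(\|v\|)$, with indices at bounded distance from $0$ or $N$. Collecting terms gives $h_\pm$. The identity extends from real $k$ by analytic continuation.

{\itshape Part b.} There is a matrix function $\Xi$, bounded in $C^3(\TT)$, such that
\[
\Re\big(\bar d\,\Xi\,(a-z)\big)\ge|d|^2I\qquad\text{almost everywhere on }\TT .
\]
Near $Z$ take $\Xi=d\,(a-z)^{-1}$. Near any other point take $\Xi=d\,\Theta$, with $\Theta$ from (H2). Join finitely many such choices by a fixed smooth partition of unity. By (\ref{outside}),
\[
\|v\|^2\le\Re\langle\Xi^*v,\;f-B_Nu+g\rangle .
\]
The terms with $f$ and $B_Nu$ contribute $O\big(\|v\|(\|f\|+|v|_\partial)\big)$. The Fourier coefficients of $\Xi$ are $O((1+|j|)^{-3})$, so
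\[
|\langle\Xi^*v,g\rangle|\le\sup_j|g_j|\sum_{j\notin[0,N-1]}|(\Xi^*v)_j|\lesssim\|v\|\,|v|_\partial .
\]
Dividing by $\|v\|$ proves (b).

{\itshape Part c.} Under (H3b), $g$ and $B_Nu$ depend only on the first and last $r$ cells, so $\|g\|+\|B_Nu\|\lesssim D(u)^{1/2}$. By (H1) and (H2), $d\,(a-z)^{-1}$ is bounded on all of $\TT$. Now (c) follows from (\ref{outside}).

Under (H3a) we have $\|v\|_{L^2(K)}\lesssim D(u)^{1/2}$. For each $j\ge0$ and $\epsilon>0$ there is $C$ such that every $w$ in the Hardy space $H^2$ satisfies
\begin{equation}\label{hardy}
|w_j|\le\epsilon\|w\|+C\|w\|_{L^2(K)} .
\end{equation}
Otherwise, a sequence of unit vectors would have a weak limit in $H^2$ that vanishes on $K$ and has a nonzero $j$th coefficient. But a nonzero $H^2$ function cannot vanish on an interval.

Apply (\ref{hardy}) to $v$ and to $\zeta^{N+M-1}\bar v$, for $j<J$. The remaining terms of $|v|_\partial$ sum to $O(J^{-3/2}\|v\|)$. Choosing first $J$ and then $\epsilon$, we obtain $|v|_\partial\le\epsilon'\|v\|+C_{\epsilon'}D(u)^{1/2}$ for any $\epsilon'>0$. Insert this in (b) and absorb the first term.
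\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:scalar}]
Translate $\kappa$ to $0$, absorbing a phase into $h_+$. Let $k_1,\dots,k_m$ now denote the zeros of $\omega-z$, so that $|\omega-z|\asymp\prod|k-k_l|$.

For real $k$ with $|k|\le\varrho$, choose a radius in $[1/N,2/N]$ that differs from each of the $m$ numbers $|k-k_l|$ by at least $1/(4mN)$. On the circle of this radius about $k$ we have $|\xi-k_l|\gtrsim N^{-1}+|k-k_l|$ and $|e^{iN\xi}|\le e^2$. The maximum principle gives
\begin{equation}\label{pointwise}
|y(k)|\lesssim\frac{\max_{|\xi-k|\le2/N}\big(|h_-(\xi)|+|h_+(\xi)|\big)}{\prod_l\big(N^{-1}+|k-k_l|\big)} .
\end{equation}
In particular $|y(k)|\lesssim N^{m-1}/(N^{-1}+|k-k_1|)$, and integration proves (a). This also proves (b) for $m\le2$, where $\gamma(m)=2m-1$.

Now let $m\ge3$, $p=\lfloor m/2\rfloor$ and $q=m-1-p\ge1$. Write $\omega-E_0=b\,\phi(k)^m$, with $b$ real and $\phi(k)=k+O(k^2)$. Put
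\[
\rho=|(z-E_0)/b|^{1/m},\qquad\lambda=\rho+N^{-1}.
\]
The $k_l$ are the images under $\phi^{-1}$ of the $m$th roots of $(z-E_0)/b$. Their moduli and their mutual distances are therefore $\asymp\rho$. So the denominator in (\ref{pointwise}) is at least a constant times
\[
(\lambda+|k|)^{m-1}\big(N^{-1}+\min_l|k-k_l|\big).
\]
We claim that, for small $\varepsilon$ and large $N$,
\begin{equation}\label{claim}
S:=\max_{\pm,\ 0\le j<q}\lambda^j|h_\pm^{(j)}(0)|\lesssim\lambda^q .
\end{equation}
Given this, Taylor's formula yields $|h_\pm(\xi)|\lesssim(\lambda+|\xi|)^q$. Then $|y(k)|\lesssim\lambda^{-p}/(N^{-1}+\min_l|k-k_l|)$, and $\int|y|^2\lesssim\lambda^{-2p}N\le N^{2p+1}$, as required.

Suppose that the claim is false. Then there is a sequence along which
\[
N\to\infty,\qquad z\to E_0,\qquad N^m\Im z\to0,\qquad S/\lambda^q\to\infty .
\]
Along a subsequence, $h_\pm(\lambda t)/S$ converge locally uniformly in $\CC$ to polynomials $Q_\pm(t)$ of degree less than $q$, not both zero. We may also assume that $(z-E_0)/(b\lambda^m)\to\mu$ and $N\lambda\to\ell\in[1,\infty]$. The number $\mu$ is real, and the points $k_l/\lambda$ tend to the roots of $t^m-\mu$.

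{\itshape The case $\ell=\infty$.} Here $\mu=\pm1$. So $t^m-\mu$ has at least $q$ distinct roots in the open upper half-plane and at least $q$ in the lower one. By (\ref{scalar}), $h_-(k_l)+e^{iNk_l}h_+(k_l)=0$. At the upper roots $e^{iNk_l}\to0$, so $Q_-$ vanishes there. At the lower roots $e^{-iNk_l}\to0$, so $Q_+$ vanishes there. Thus $Q_\pm=0$, a contradiction.

{\itshape The case $\ell<\infty$.} The function $G=Q_-+e^{i\ell t}Q_+$ is a locally uniform limit of functions divisible by $\prod(t-k_l/\lambda)$. Hence $Y=G/(t^m-\mu)$ is entire. We show that $Y=0$ by a Fourier form of the Rellich virial identity.

Let $Y^\#(t)=\overline{Y(\bar t)}$, and let $\nu=2p+1-m\in\{0,1\}$. In the closed lower half-plane, $Y^\#$ and $(Y^\#)'$ are $O(|t|^{-p-2})$ at infinity. Their products with $e^{i\ell t}$ obey the same bound in the closed upper half-plane. The polynomials $t^\nu Q_\pm$ have degree at most $p-1$. Closing the contour downward for the term with $Q_-$, and upward for the term with $Q_+$, gives
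\[
\int_\RR G\,\overline Y\,dt=0,\qquad\int_\RR t^\nu G\,\overline{Y'}\,dt=0 .
\]
Take twice the real part of the second identity and integrate by parts:
\[
0=\int_\RR t^\nu(t^m-\mu)\big(|Y|^2\big)'dt
=-m\int_\RR t^{2p}|Y|^2dt-\nu\int_\RR G\,\overline Y\,dt
=-m\int_\RR t^{2p}|Y|^2dt .
\]
So $G=0$. Since $\ell>0$, this forces $Q_\pm=0$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dispersion}]
Let $F(\theta)=\sum_{j\ge1}j^{-3}\cos j\theta$, so that $F''(\theta)=\log|2\sin(\theta/2)|$. From (\ref{dipole}) and the identity
\[
-\Im t_j=\frac3{16}\int_{-1}^1(1+x^2)\cos(\alpha jx)\,dx,\qquad j\ge0,
\]
we obtain the standard formulas \cite{AG}, for $|k|\le\pi$,
\begin{equation}\label{symbol}
\Re a=\frac3{4\alpha^3}\sum_\pm\big(F-\alpha F'+\alpha^2F''\big)(\alpha\pm k),\qquad
-\Im a=\frac{3\pi}{8\alpha}\Big(1+\frac{k^2}{\alpha^2}\Big)1_{\{|k|<\alpha\}} .
\end{equation}
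This gives (H3a), the $L^2$ bound, and joint analyticity in $(\alpha,k)$ away from $k=\pm\alpha$. Near these two points,
\[
\Re a=\frac3{4\alpha}\log\big||k|-\alpha\big|+O(1),
\]
locally uniformly in $\alpha$. So (H2) holds there with $\Theta=-1$. For $|k|<\alpha$ the symbol is not real. On $(\alpha,2\pi-\alpha)$ it is real and analytic and tends to $-\infty$ at both ends, so it takes each value finitely often. This proves (H1) and (H2).

Put $L(\theta)=\log(2\cos(\theta/2))$. For $|x|<\pi-\alpha$,
\[
a''(\pi+x)=\frac3{4\alpha^3}\sum_\pm\big(L-\alpha L'+\alpha^2L''\big)(\alpha\pm x),
\]
and the right side is holomorphic in that disc. Setting $x=0$ gives the formula for $c_2$. Differentiation gives, with $\beta=\alpha/2$,
\begin{equation}\label{psiprime}
\psi'(\alpha)=-\frac\beta2\sec^2\!\beta\,(1+2\beta\tan\beta),\qquad
c_4=-\frac{\sec^2\!\beta}{64\alpha^3}\Big(1-2\beta\tan\beta+2\beta^2(1+3\tan^2\!\beta)\Big).
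\end{equation}
So $\psi$ decreases strictly from $\log2$ to $-\infty$ and has one simple zero.

The product formula for the cosine gives $L^{(j)}(\alpha)=-(j-1)!\sum_\xi(\xi-\alpha)^{-j}$ for $j\ge2$, where $\xi$ runs through the odd multiples of $\pi$. With $\tau=\alpha/(\xi-\alpha)$,
\[
\big(L^{(j)}-\alpha L^{(j+1)}+\alpha^2L^{(j+2)}\big)(\alpha)
=-(j-1)!\sum_\xi\frac{1-j\tau+j(j+1)\tau^2}{(\xi-\alpha)^j}.
\]
The numerator is positive, since its discriminant is negative. Hence $c_{j+2}<0$ for every even $j\ge2$. Finally, if $a'(\pi+x)=0$ with $0<|x|<\pi-\alpha$, then
\[
a''(\pi+x)=a''(\pi+x)-\frac{a'(\pi+x)}x=\sum_{j\ge2}2j(2j-2)c_{2j}x^{2j-2}<0 .
\]
So only $x=0$ can be a degenerate stationary point. It is degenerate exactly when $\alpha=\alpha_*$, and its order is then four.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:light}]
Constants in this proof depend only on $I$. Write $z=E-i\eta$ and $K=[-\alpha,\alpha]$. We may assume that $\eta$ is smaller than a fixed constant. The matrix commutes with reversal of the chain, so there is a unit eigenvector with $u_{N-1-j}=\pm u_j$. By (\ref{symbol}), $\int_K|u|^2\lesssim\eta$. In particular $\eta>0$.

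By (\ref{dipole}), $t_j=e^{i\alpha j}\int_0^1x^{j-1}\mu(x)\,dx$ for $j\ge1$, where $|\mu(x)|\lesssim1+\log^2x$. Let $\tilde u(\zeta)=\sum u_j\zeta^j$. Summing a geometric series, the part of $(a-z)u$ with negative indices equals
\[
\int_0^1\frac{\mu(x)\,\tilde u(xe^{i\alpha})}{e^{i(k-\alpha)}-x}\,dx .
\]
The part with indices at least $N$ is its mirror image, and the other coefficients vanish. Therefore
\begin{equation}\label{source}
|(a-z)u|\lesssim\frac S{\dist(k,\{\pm\alpha\})},\qquad
S:=\int_0^1|\mu(x)|\,|\tilde u(xe^{i\alpha})|\,dx .
\end{equation}

On $K$ we have $|a-z|\gtrsim1$, since $\eta$ is small. By (\ref{symbol}), $a'(k)\gtrsim1/(k-\alpha)$ on an interval $(\alpha,\alpha+\delta]$ of fixed length. Choose $E_1$ so that $a\ge-E_1+1$ on $[\alpha+\delta,\pi]$. For $E\le-E_1$, the equation $a(k)=E$ then has one root $k_1$ in $(\alpha,\alpha+\delta)$, and on this interval
\[
|a(k)-E|\gtrsim\Big|\log\frac{k-\alpha}{k_1-\alpha}\Big|\ge\frac{|k-k_1|}{|k-k_1|+|k-\alpha|}.
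\]
Since $a$ is even, (\ref{source}) gives
\begin{equation}\label{weak}
|u(k)|\lesssim S/\Delta(k)\quad\text{on }\TT,\qquad\Delta(k):=\dist(k,\{\pm\alpha,\pm k_1\}).
\end{equation}

We show that $S^2\lesssim\eta$, and may assume $\eta\le S^2$. Let $\nu_x$ be harmonic measure on $\TT$ at the point $xe^{i\alpha}$. It is a probability measure with density $O(1/(1-x))$. Since $\alpha$ is an endpoint of $K$, we have $\nu_x(K)\ge\theta$ for some $\theta>0$ independent of $x$. The density bound, the estimate on $K$ and (\ref{weak}) give, for $w=(1-x)|u|$,
\[
\int_Kw^2\,d\nu_x\lesssim(1-x)\eta,\qquad\int_\TT w^{1/2}\,d\nu_x\lesssim S^{1/2}.
\]
Hence the integrals of $\log\big(w/\sqrt{(1-x)\eta}\,\big)$ over $K$ and of $\log(w/S)$ over $\TT\setminus K$, with respect to $\nu_x$, are bounded above. As $\log|\tilde u|$ is subharmonic,
\[
(1-x)|\tilde u(xe^{i\alpha})|\lesssim S\Big(\frac{(1-x)\eta}{S^2}\Big)^{\nu_x(K)/2}\le S\Big(\frac{(1-x)\eta}{S^2}\Big)^{\theta/2}.
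\]
The function $|\mu(x)|(1-x)^{\theta/2-1}$ is integrable. The definition of $S$ thus gives $S\lesssim S(\eta/S^2)^{\theta/2}$, that is, $S^2\lesssim\eta$.

Finally, $|u(k)|^2\le N$. So for a small fixed $c'$, the set $\{\Delta<c'/N\}$ carries at most half of $\|u\|^2=1$. Integrating the square of (\ref{weak}) over its complement gives $1\lesssim NS^2\lesssim N\eta$.
\end{proof}

\end{document}
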